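\documentclass[11pt,onecolumn]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\def\myparagraph#1{\vspace{4pt}\noindent{\bf #1~~}}
\def\OPT{{\rm OPT}}
\def\val{{\rm value}}
\def\cost{{\rm cost}}
\def\len{{\rm len}}
\def\grad{{\rm grad}}
\def\calC{{\cal C}}
\def\Update{\mbox{\tt Update}}
\def\ApplyCycle{\mbox{\tt ApplyCycle}}

\begin{document}

\title{\Large\bf Metric-weighted multiflows and 0-extensions in almost-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study undirected multiflows in which a unit of flow between terminals $s$ and $t$ earns a fixed weight $\mu(s,t)$.
Karzanov and Hirai showed that this problem has optimal solutions with bounded denominators exactly when the
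{\em tight span} of $\mu$ has dimension at most two. For this class as a whole, the known high-accuracy algorithms
rely on linear programming and take at least quadratic time in the number of nodes.

We give a deterministic almost-linear time algorithm. It finds the exact optimal value for every such $\mu$, and a multiflow
with inverse polynomial error when $\mu$ is a metric. It also solves the minimum 0-extension problem exactly on every {\em frame}.
The algorithm runs a single-commodity method on a graph that routes commodities in pairs,
and the analysis rounds the potentials of that graph to the tight span.

In dimension three or more, the problem is as hard as solving sparse linear programs.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be an undirected graph with edge capacities $c_e$ and a set of terminals $S\subseteq V$.
A {\em multiflow} consists of an $s$-$t$ flow $F_{st}$ for each pair of terminals, such that the total load of
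every edge is at most its capacity. Our subject is the problem
\begin{equation}
\OPT=\max\ \sum_{\{s,t\}\subseteq S}\mu(s,t)\cdot|F_{st}|
\label{eq:problem}
\end{equation}
where $|F_{st}|$ is the value of $F_{st}$ and $\mu$ is a symmetric non-negative integer function with $\mu(s,s)=0$.
We regard $\mu$ as fixed. Capacities are positive integers bounded by a polynomial in $m=|V|+|E|$.

With two terminals this is the maximum flow problem, which can be solved in time $m^{1+o(1)}$~\cite{CKLPPS,det},
and by a recent randomized algorithm in time $\tilde O(m)$~\cite{Wice}.
With more terminals, a relative error $\epsilon$ can be reached in time that is nearly linear in $m$ but polynomial in $1/\epsilon$~\cite{Sherman}.
For high accuracy, the best bound known to us is $\tilde O(|E|^{1/2}|V|^{\omega-1/2})$, due to van den Brand and Zhang~\cite{BZ};
here $\omega$ is the matrix multiplication exponent. It is never better than $|V|^2$ on connected graphs.

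We determine which weights behave like a single commodity. The answer depends on the {\em tight span} $T$ of $\mu$,
a polyhedral complex defined in the next section.
\begin{theorem}\label{th:main}
Suppose that $\dim T\le 2$. The following can be computed deterministically in time $m^{1+o(1)}$:
\begin{itemize}
\item[(a)] the exact value of $\OPT$;
\item[(b)] if $\mu$ is a metric, a multiflow of weight at least $\OPT-m^{-c}$, for any constant $c$;
\item[(c)] if $\mu$ is the path metric of a frame, a minimum 0-extension (both are defined below).
\end{itemize}
\end{theorem}
\noindent For weights that are not metrics we obtain the value but not the flow.
The condition on the dimension cannot be relaxed without a comparable algorithm for sparse linear programs (Appendix D):
\begin{proposition}\label{prop:hard}
Suppose that $\dim T\ge 3$. Given a $0/1$ matrix $A$ with $n$ ones and a rational vector $b$, one can build in time $O(n)$ a network
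and a number $R$ with the following properties. If $Ax=b$ has a solution with $0\le x\le 1$, then $\OPT=R$.
Any multiflow of weight at least $R-\epsilon$ yields in time $O(n)$ a vector $0\le x\le 1$ with $\|Ax-b\|_\infty=O(n^2\epsilon)$.
The capacities are at most $n$ and have the same denominators as $b$.
\end{proposition}

Our algorithm moves commodities two at a time, which turns feasible changes of a multiflow into circulations in an
auxiliary graph. It applies an $\ell_1$ interior point method to that graph. When no good cycle remains, we get a potential
for each {\em pair} of terminals, and this is only approximately the sum of two single potentials.
Using such numbers directly as a dual solution would lose a fixed fraction of $\OPT$.
The main work is to round them with a loss proportional to the complementary slackness error alone. This is where the dimension is used.

\myparagraph{Applications}
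Let $\Gamma$ be a graph on $S$ with path metric $\mu$. The {\em minimum 0-extension} (or multifacility location) problem
asks for a map $x:V\to S$ that fixes $S$ and minimizes $\sum_{uv\in E}c_{uv}\,\mu(x_u,x_v)$.
Karzanov~\cite{K98a} proved that this minimum always equals $\OPT$ if and only if $\Gamma$ is a {\em frame}:
a bipartite graph without isometric cycles of length six or more, whose edges can be oriented so that opposite edges of every 4-cycle
point the same way. Thus Theorem~\ref{th:main}(c) covers every graph for which this linear relaxation is exact.

Since $\dim T\le |S|/2$, Theorem~\ref{th:main} applies to all weights on five terminals.
Demands among five terminals can be routed if and only if they satisfy the inequalities given by cuts and by the metric of $K_{2,3}$~\cite{K87}.
Hence a constant number of calls to (a) decides their feasibility.

\myparagraph{Related work}
Tight spans were introduced by Isbell~\cite{Isbell} and Dress~\cite{Dress84}. Karzanov~\cite{K98b} showed that for a metric $\mu$
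the dual of~\eqref{eq:problem} has bounded denominators if and only if $\dim T\le2$.
Hirai extended this to arbitrary weights~\cite{Hirai09} and to the primal problem~\cite{Hirai14}.
The local description of $T$ in Proposition~\ref{prop:graphs} is essentially their description of the $0/1$-weighted case~\cite{K89,Hirai09}.

Some special cases reduce to a constant number of maximum flows, and so were already solvable in almost-linear time.
Examples are two commodities~\cite{Hu}, uniform weights~\cite{Lovasz,Cherkassky}, and 0-extension on median graphs~\cite{Chepoi}.
Our pairs of commodities generalize the sum and the difference of two flows that appear in the two-commodity case.
For $K_{2,r}$ Karzanov~\cite{K98c} gave a combinatorial polynomial algorithm. We know of no earlier almost-linear bound for
general frames.

We use the interior point method of Chen et al.~\cite{CKLPPS}, including its barrier function, together with the fully dynamic
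data structure of~\cite{CKLMP} (see~\cite{KMPS} for a simpler one). On the negative side, Itai~\cite{Itai} and Ding, Kyng and Zhang~\cite{DKZ}
reduced linear programming to {\em directed} two-commodity flow. The reduction behind Proposition~\ref{prop:hard} is in the same spirit, and
is close to the universality of three-layer transportation problems of De Loera and Onn~\cite{DO}.

\section{Problem formulation}\label{sec:formulation}
We write $k=|S|\ge2$ and $\|\cdot\|$ for the maximum norm. Hidden constants may depend on $\mu$.

\myparagraph{Tight span}
For $p\in\mathbb R^S$ and $s,t\in S$ (possibly equal) let $\delta_{st}(p)=p(s)+p(t)-\mu(s,t)$, and let
$$P=\{p\in\mathbb R^S\:|\:\delta_{st}(p)\ge 0\quad\forall s,t\in S\}$$
The tight span $T$ is the set of minimal points of $P$, or equivalently the union of the bounded faces of $P$.
The {\em tight graph} $H(p)$ on $S$ has an edge (or loop) $st$ whenever $\delta_{st}(p)=0$.
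A point of $P$ lies in $T$ if and only if each terminal has a neighbor in its tight graph.
For a face $F$, the tight graph of its relative interior is denoted by $H(F)$.
Lowering the coordinates one after another, each as far as $P$ allows, retracts $P$ onto $T$ and does not increase distances.

Until section~\ref{sec:output} we assume that $\mu$ is a metric and $\dim T\le 2$.

\myparagraph{Flow formulation}
We use one commodity per terminal. Variable $f_{uv,s}$ is the flow of commodity $s$ from $u$ to $v$.
Variable $g_{v,st}=g_{v,ts}$ creates a unit of $s$ and a unit of $t$ at node $v$, and earns $\mu(s,t)$.
Commodity $s$ is absorbed for free at terminal $s$. Elsewhere, variable $h_{v,s}$ discards it at the price $B=4\max\mu$.
Variables $g_{s,ss}$ and $h_{s,s}$ are omitted. We collect all variables in a vector $\varphi=(f,g,h)\ge0$ with $M=O(m)$ components:
\begin{subequations}\label{eq:LP}
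\begin{align}
\max\quad&\val(\varphi)=\sum\mu(s,t)\,g_{v,st}-B\sum h_{v,s}\qquad\mbox{s.t.}\\
&\sum_s(f_{uv,s}+f_{vu,s})=c_{uv}&&\forall uv\in E\label{eq:cap}\\
&\sum_u(f_{vu,s}-f_{uv,s})+h_{v,s}=g_{v,ss}+\sum_t g_{v,st}&&\forall s\in S,\ v\ne s\label{eq:cons}
\end{align}
\end{subequations}

The optimum of~\eqref{eq:LP} is $\OPT$. Indeed, flow $F_{st}$ can be created at $t$ and sent to $s$ as commodity $s$,
and unused capacity can be filled with 2-cycles. Conversely, decompose each commodity of a feasible $\varphi$ into paths and cycles.
Each unit of $g_{v,st}$ starts two paths. Either they join into an $s$-$t$ walk, or one of them pays $B\ge\mu(s,t)$.
This gives a multiflow of weight at least $\val(\varphi)$, whose edge flows can be found in time $O(m\log m)$ with dynamic trees~\cite{ST}.

A {\em labeling} assigns a point $p_v\in P$ to each node so that $p_s(s)=0$ for $s\in S$.
Let $\cost(p)=\sum c_{uv}\|p_u-p_v\|$. For $d\in\mathbb R^S$ put $\omega_s(d)=\|d\|+d(s)$; this function is non-negative and sublinear.
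Constraints~\eqref{eq:cap} and~\eqref{eq:cons} give
\begin{equation}
\cost(p)-\val(\varphi)=\sum f_{uv,s}\,\omega_s(p_v-p_u)+\sum g_{v,st}\,\delta_{st}(p_v)+\sum h_{v,s}\,(B-p_v(s))
\label{eq:gap}
\end{equation}
Also $\cost(p)\ge\OPT$, because $\|p_s-p_t\|\ge p_t(s)\ge\mu(s,t)$.

Section~\ref{sec:pairs} introduces the auxiliary graph and states the rounding result. Section~\ref{sec:scaling} uses that result to solve~\eqref{eq:LP},
and section~\ref{sec:rounding} proves it. These two sections can be read in either order. Section~\ref{sec:output} derives Theorem~\ref{th:main}.

\section{The pair graph}\label{sec:pairs}
A {\em signed terminal} is a symbol $s$ or $-s$ with $s\in S$; we use letters $\alpha,\beta$ for them.
A unit of $-s$ means a deficit of one unit of $s$, and accordingly $f_{uv,-s}$ is another name for $f_{vu,s}$.

The {\em pair graph} has a node $(v,\alpha,\beta)$ for each $v\in V$ and each unordered pair $\alpha,\beta$.
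For $s\in S$ we identify $(s,s,\beta)$ with $(s,-s,\beta)$. Each arc $a$ carries a vector $\xi_a\in\mathbb R^M$, which describes a change of $\varphi$:
\begin{itemize}
\item $(u,\alpha,\beta)\to(v,\alpha,\beta)$, for each direction of an edge $uv$ and each ordered pair with $\alpha\ne-\beta$.
It adds 1 to $f_{uv,\alpha}$ and subtracts 1 from $f_{uv,-\beta}$.
\item $(v,-t,\beta)\to(v,s,\beta)$, for each $\beta$ and each ordered pair $s,t$ such that $g_{v,st}$ exists. It adds 1 to $g_{v,st}$.
\item $(v,s,\beta)\to(v,-s,\beta)$, for each $\beta$ and each $v\ne s$. It adds 2 to $h_{v,s}$.
\end{itemize}
Read node $(v,\alpha,\beta)$ as a surplus of one unit of $\alpha$ and one of $\beta$ at $v$. Every arc replaces the surplus of its tail by that of its head,
and preserves~\eqref{eq:cap}. So for any circulation $\psi$ (negative entries allowed), adding $\sum_a\psi_a\xi_a$ to $\varphi$
preserves~\eqref{eq:cap} and~\eqref{eq:cons}.

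Given $\Delta>0$ and a positive vector $w\in\mathbb R^M$, we set
\begin{equation}
\len_a=\sum_j w_j|\xi_{aj}|\;,\qquad \grad_a=-\val(\xi_a)/\Delta-w\cdot\xi_a
\label{eq:lengths}
\end{equation}
and $\len(\psi)=\sum\len_a|\psi_a|$, $\grad(\psi)=\sum\grad_a\psi_a$.
Let $\kappa\le 1/2$ be a positive constant, to be chosen in section~\ref{sec:rounding}.
We call $\psi$ {\em good} if $\grad(\psi)<-\frac\kappa3\len(\psi)$.
The absence of good circulations is certified by the following objects.

\begin{definition}
A {\em table} is a symmetric function $Y$ on pairs of signed terminals with $Y(-\alpha,-\beta)=-Y(\alpha,\beta)$,
such that the numbers $D_{st}=Y(s,t)-\mu(s,t)$ satisfy $D_{ss}\le 2B$ and
\begin{equation}
|Y(s,\beta)-Y(-t,\beta)-\mu(s,t)-D_{st}|\le\kappa D_{st}\qquad\forall s,t,\beta
\label{eq:table}
\end{equation}
Let $\sigma\in\mathbb R^M$ be positive, indexed like $\varphi$. Tables $(Y_v)_{v\in V}$ are {\em $\sigma$-consistent} if
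\begin{gather}
Y_v(\alpha,\beta)-Y_u(\alpha,\beta)\le2\sigma_{uv,\alpha}-\tfrac12\sigma_{uv,-\beta}\label{eq:edge}\\
D_{st}(Y_v)\le2\sigma_{v,st}\;,\qquad D_{ss}(Y_v)\ge2B-4\sigma_{v,s}\;,\qquad D_{ss}(Y_s)=0\label{eq:node}
\end{gather}
whenever the components of $\sigma$ involved exist.
\end{definition}
A table has $Y(\alpha,-\alpha)=0$ and $D_{st}\ge0$. Adding two instances of~\eqref{eq:table}, one for $(s,s,t)$ and one for $(t,t,s)$, gives
\begin{equation}
|2Y(s,t)-D_{ss}-D_{tt}|\le\kappa(D_{ss}+D_{tt})
\label{eq:additive}
\end{equation}
Hence the tables form a bounded convex polytope.

\begin{proposition}\label{prop:potentials}
If no circulation is good, then $\sigma$-consistent tables exist for $\sigma=\Delta w$.
\end{proposition}
\begin{proof}
By shortest path duality there are potentials $Y$ on the pair graph such that each arc $a$ satisfies
$|\Delta\grad_a+Y({\rm head})-Y({\rm tail})|\le\frac\kappa3\Delta\len_a$. For the three kinds of arcs this reads
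\begin{align*}
|Y_v(\alpha,\beta)-Y_u(\alpha,\beta)-\sigma_{uv,\alpha}+\sigma_{uv,-\beta}|&\le\tfrac\kappa3(\sigma_{uv,\alpha}+\sigma_{uv,-\beta})\\
|Y_v(s,\beta)-Y_v(-t,\beta)-\mu(s,t)-\sigma_{v,st}|&\le\tfrac\kappa3\sigma_{v,st}\\
|Y_v(s,\beta)-Y_v(-s,\beta)-2B+2\sigma_{v,s}|&\le\tfrac{2\kappa}3\sigma_{v,s}
\end{align*}
The function $-Y_v(-\alpha,-\beta)$ solves the same system, so after averaging we may assume that $Y_v$ is odd.
The first line gives~\eqref{eq:edge}, which is trivial for $\alpha=-\beta$. The second line with $\beta=t$ gives
$|D_{st}-\sigma_{v,st}|\le\frac\kappa3\sigma_{v,st}$, and then~\eqref{eq:table} follows. The third line with $\beta=s$ gives both bounds on $D_{ss}$.
Finally, the identification of nodes gives $D_{ss}(Y_s)=0$ and the remaining case of~\eqref{eq:table}.
\end{proof}

The next statement is our main technical result.
\begin{proposition}[Rounding]\label{prop:rounding}
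If $\kappa$ is small enough, there is a map $\Pi$ from tables to $P$, computable with $O(1)$ arithmetic operations, with the following property.
If $\varphi$ is feasible and $(Y_v)$ is $\sigma$-consistent, then $p_v=\Pi(Y_v)$ is a labeling and
$\cost(p)-\val(\varphi)=O(\sigma\cdot\varphi)$.
\end{proposition}

\section{Scaling algorithm}\label{sec:scaling}
We search for good circulations with the min-ratio cycle solver of Chen, Kyng, Liu, Meierhans and Probst Gutenberg.
We state it with its quality parameter fixed to the constant $\kappa/3$.
\begin{theorem}[{\cite[Section 3]{CKLMP}}]\label{th:ds}
There are $\Lambda=m^{o(1)}$ and a deterministic data structure that stores a graph of size $O(m)$ with lengths, gradients and a circulation.
It takes parameters $\zeta_1,\zeta_2>0$, works with numbers of polylogarithmic bit length, and supports two operations.
\begin{itemize}
\item $\Update(a)$ reads the current flow on arc $a$ and changes its length and gradient.\footnote{The cycle-finding structure of~\cite{CKLMP}
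is fully dynamic. The flow is kept in link-cut trees that contain $m^{o(1)}$ copies of each arc, and is read by summing over the copies.}
\item $\ApplyCycle$ either certifies that no circulation is good, or adds a circulation $\psi$ with $\grad(\psi)=-\zeta_1$ and $\len(\psi)\le\Lambda\zeta_1$.
It then reports a set containing every arc $a$ whose flow has changed by more than $\zeta_2/\len_a$ since it was last updated or reported.
\end{itemize}
A sequence of $n$ operations reports $n\cdot m^{o(1)}(1+\zeta_1/\zeta_2)$ arcs in total. Its running time is $m^{o(1)}$ times the sum of $m$, $n$ and this number.
\end{theorem}

The algorithm runs in phases, and the $\Delta$-phase decreases the non-negative function
$$\Phi_\Delta(\varphi)=\frac{\OPT-\val(\varphi)}\Delta+\sum_j\varphi_j^{-\gamma}\;,\qquad\gamma=\frac1{C\log m}$$
Here $C$ is a large constant; $\OPT$ is needed only in the analysis.
We start with $f_{uv,s}=c_{uv}/2k$, $g=1$, $h=k+1$, and with $\Delta=m^{O(1)}$ large enough that $\Phi_\Delta\le3M$.
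Each phase is carried out as in Figure~\ref{fig:phase} and is followed by halving $\Delta$. We stop after $O(\log m)$ phases, when $\Delta$ is a sufficiently small inverse polynomial.

The variables and arcs that belong to one edge or one node of $G$ form a {\em group}. Let $K=O(1)$ bound the number of arcs in a group. We use
$$\zeta=\frac1{48\Lambda}\;,\qquad\zeta_1=\frac{\zeta\gamma}{4\Lambda}\;,\qquad\zeta_2=\frac{\zeta\gamma}{4K}$$
To {\em refresh} a group means to compute the current values $\bar\varphi_j$ of its variables, set $w_j=\gamma\bar\varphi_j^{-1-\gamma}$ up to relative error $\zeta$,
and update all arcs of the group according to~\eqref{eq:lengths}.

\begin{figure}[t]
\centering
\framebox{\begin{minipage}{0.92\textwidth}
\begin{itemize}
\item[S0] Let $\varphi^\circ$ be the current vector. Initialize the data structure on the pair graph with the zero circulation, and refresh all groups.
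From now on $\varphi=\varphi^\circ+\sum_a\psi_a\xi_a$, where $\psi$ is the stored circulation.
\item[S1] Call $\ApplyCycle$. If it certifies that no circulation is good, write out $\varphi$ and end the phase.
\item[S2] Refresh each group that contains a reported arc, and return to S1.
\end{itemize}
\end{minipage}}
\caption{\it {\bf $\Delta$-phase.}}
\label{fig:phase}
\end{figure}

\begin{proposition}\label{prop:scaling}
The algorithm keeps $\varphi$ feasible and runs in time $m^{1+o(1)}$. At the end of a $\Delta$-phase, the labeling $p$ given by
Propositions~\ref{prop:potentials} and~\ref{prop:rounding} satisfies $\cost(p)-\val(\varphi)\le M\Delta$.
\end{proposition}
\begin{proof}
We show inductively that $\varphi>0$ and $\Phi_\Delta\le9M$.
Summing~\eqref{eq:cons} gives $\sum g\le\sum h+\sum c$, so $\val(\varphi)\le\frac B4\sum c-\frac{3B}4\sum h$.
The bound on $\Phi_\Delta$ therefore implies $(9M)^{-1/\gamma}\le\varphi_j\le m^{O(1)}$.
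Thus $O(\log^2m)$ bits suffice, and for large $C$ we have $w_j\ge\gamma/(2\bar\varphi_j)$.

Before step S1 we have $w_j|\varphi_j-\bar\varphi_j|\le K\zeta_2$, and the step changes $\varphi$ by a vector $d$ with $\sum w_j|d_j|\le\Lambda\zeta_1$.
Hence $|\varphi_j-\bar\varphi_j|\le\zeta\bar\varphi_j$ along the whole step. In particular $\varphi$ stays positive, and $\gamma\varphi_j^{-1-\gamma}$ stays within $4\zeta w_j$ of $w_j$.
So $\Phi_\Delta$ decreases by at least $\zeta_1-4\zeta\Lambda\zeta_1\ge\zeta_1/2$.
A phase thus has $O(M/\zeta_1)=m^{1+o(1)}$ steps, and the time bound follows from Theorem~\ref{th:ds}.

At the end of the phase $\sigma\cdot\varphi\le2\Delta\gamma\Phi_\Delta$, and so
$$\OPT-\val(\varphi)\le\cost(p)-\val(\varphi)=O(\Delta\gamma\Phi_\Delta)$$
This is at most $M\Delta$ for large $C$. It also shows that halving $\Delta$ multiplies $\Phi_\Delta$ by at most $1+O(\gamma)$.
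For large $C$ the product of these $O(\log m)$ factors is at most 3.
\end{proof}

\section{Rounding tables}\label{sec:rounding}
We now prove Proposition~\ref{prop:rounding}. The map $\Pi$ is built in three steps.
We first move the table close to $T$, then define a chart around each vertex of $T$, and finally glue the charts.

The first sum in~\eqref{eq:gap} will be bounded one flow path at a time. Interpolating the tables linearly along a path produces the following object.
\begin{definition}
A {\em trajectory} is a piecewise linear curve of tables $Y$, together with piecewise constant functions $\sigma_\alpha\ge0$, such that
\begin{equation}
\dot Y(\alpha,\beta)\le2\sigma_\alpha-\tfrac12\sigma_{-\beta}\qquad\forall\alpha,\beta
\label{eq:traj}
\end{equation}
Its {\em $(s,t)$-error} is $\varepsilon=D_{st}(Y^{\rm start})+\int\sigma_s$.
\end{definition}
By oddness $\|\dot Y\|\le2\max_\alpha\sigma_\alpha$. Integrating~\eqref{eq:traj} for the pairs $(s,t)$ and $(s,-\alpha)$ shows that
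\begin{equation}
D_{st}\le2\varepsilon\mbox{ at all times}\;,\qquad\textstyle\int\|\dot Y\|=O(1+\varepsilon)
\label{eq:basic}
\end{equation}
Our goal is the bound $\int\omega_s(\dot\Pi)=O(\varepsilon)$. Statements about derivatives are meant to hold at all but finitely many times.

\subsection{Tightening}
Let $Z_0$ be the restriction of $Y$ to $S\times S$, and define
$$Z_j^*(r,r')=\max_{t,t'}\,[\mu(r,t)+\mu(r',t')-Z_j(t,t')]\;,\qquad Z_{j+1}=\tfrac12(Z_j+Z_j^*)$$
This is the averaging map of Dress~\cite{Dress89}, applied to pairs of terminals.
We will perform only a constant number of steps, so that a constant fraction of each slack $D_{rt}$ survives in part (b) below.
\begin{proposition}\label{prop:tight}
(a) $Z_j\ge Z_j^*$, and $\mu(s,t)\le Z_j(s,t)\le\mu(s,t)+D_{st}$.\\
(b) $Z_j(r,r')-\mu(r,t)\ge Z_j(s,r')-\mu(s,t)+2^{-j-1}D_{rt}-2D_{st}$ for all $r,r',s,t\in S$.\\
(c) There is a point $q=q(Y)\in T$, continuous in $Y$, with $|Z_j(r,r')-q(r)-q(r')|=O(\kappa+2^{-j})$. The hidden constant does not depend on $\kappa$ or $j$.
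\end{proposition}
\begin{proof}
(a) Two applications of~\eqref{eq:table} give $Y(r,r')\ge Y(-t,-t')+\mu(r,t)+\mu(r',t')$, so $Z_0\ge Z_0^*$.
Both $Z_j(r,r')+Z_j^*(t,t')$ and $Z_j^*(r,r')+Z_j(t,t')$ are at least $\mu(r,t)+\mu(r',t')$, so $Z_{j+1}\ge Z_{j+1}^*$.
Hence $Z_j$ is non-increasing in $j$, and $Z_j(s,t)+Z_j(t,s)\ge2\mu(s,t)$.

(b) For $j=0$ compare both sides with $Y(-t,r')$ using~\eqref{eq:table}. For the induction step, let $(u,u')$ attain the maximum in $Z_j^*(s,r')$.
The hypothesis gives $Z_j(u,u')-\mu(u,s)\ge Z_j(t,u')-\mu(t,s)-2D_{st}$, and therefore
$$Z_j^*(s,r')-\mu(s,t)\le\mu(r',u')-Z_j(t,u')+2D_{st}\le Z_j^*(r,r')-\mu(r,t)+2D_{st}$$
Now average this with the inequality for $Z_j$.

(c) By~\eqref{eq:additive}, the point $p_0(s)=D_{ss}/2+\kappa B$ lies in $P$, and $Z_0(r,r')$ is within $4\kappa B$ of $p_0(r)+p_0(r')$.
Put $p_j^*(r)=\max_t[\mu(r,t)-p_j(t)]$ and $p_{j+1}=(p_j+p_j^*)/2$. The step $Z_j\mapsto Z_{j+1}$ does not increase distances, and it takes
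$p_j(r)+p_j(r')$ to $p_{j+1}(r)+p_{j+1}(r')$. So the error stays at most $4\kappa B$.
As in (a), $p_j\ge p_j^*$; thus $p_j$ decreases, $p_j^*$ increases, and their difference at least halves in each step.
Their common limit $q$ satisfies $q=q^*$, which means $q\in T$.
\end{proof}
A small constant $\eta>0$ will be chosen in section~\ref{sec:glue}. We then fix $N$ and $\kappa$ so that
the error in (c) is at most $\eta$ for both $Z^\circ=Z_{N-1}$ and $Z=Z_N$.

\subsection{Charts}
Fix a vertex $z$ of $T$. We write $r\sim t$ for adjacency in $H(z)$, and ${\cal N}(\cdot)$ for neighborhoods.
A maximal stable set of $H(z)$ is called an {\em anticlique}; it contains no looped terminal.
A pair $(r,r')$, possibly with $r=r'$, {\em spans} anticlique $I$ if $r,r'\in I$ and every terminal outside $I$ is adjacent to $r$ or $r'$.
Terminals with equal neighborhoods are {\em twins}. A non-empty intersection of two different anticliques is an {\em axis}.

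For an anticlique $I$ let $e_I$ be $1$ on $I$ and $-1$ elsewhere. For an axis $A$ let $e_A$ be $1$ on $A$, $-1$ on ${\cal N}(A)$, and $0$ elsewhere.
The bound on the dimension implies the following (Appendix A).
\begin{proposition}\label{prop:graphs}
(a) Two non-adjacent terminals span an anticlique or are twins. Every anticlique is spanned by some pair.\\
(b) An axis $A$ is a full class of twins. No pair inside $A$ spans an anticlique, and every pair in $A\times(I-A)$ spans $I$ if $I\supset A$ is an anticlique.
Pairwise intersecting anticliques all meet in the same axis.\\
(c) If $q\in T$ and $H(q)\subseteq H(z)$, then $z-q=\lambda e_I+\nu e_A$, where $\lambda,\nu\ge0$ and either $A\subset I$ or the second term is absent.
\end{proposition}

Put $X(r,r')=z(r)+z(r')-Z(r,r')$, and define $X^\circ$ from $Z^\circ$ in the same way. By Proposition~\ref{prop:tight}, both functions satisfy
\begin{align}
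r\sim t,\ r'\sim t'\quad&\Longrightarrow\quad X(r,r')+X(t,t')\le0\label{eq:X1}\\
r\sim t,\ s\sim t\quad&\Longrightarrow\quad X(r,r')\le X(s,r')+2D_{st}-2^{-N-1}D_{rt}\label{eq:X2}
\end{align}
In particular $X\le0$ on adjacent pairs. Define the {\em height} of an anticlique by
$$\theta_I=\tfrac12\max\,(\{0\}\cup\{X(r,r')\:|\:(r,r')\mbox{ spans }I\})$$
A pair attaining a positive height is a {\em witness} of $I$.

Two anticliques of positive height intersect. Indeed, by~\eqref{eq:X1} there is no perfect matching between their witnesses.
So one of the four terminals has no neighbor in the other pair, and it lies in both anticliques.
Let $\theta_1\ge\theta_2$ be the two largest heights, attained by the {\em first} anticlique $I$ and the {\em second} anticlique $J$.
If $\theta_2>0$ let $A=I\cap J$. The {\em chart} at $z$ is
\begin{equation}
\Pi_z=z-(\theta_1-\theta_2)\,e_I-2\theta_2\,e_A
\label{eq:chart}
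\end{equation}
Coordinate $s$ of $z-\Pi_z$ is thus
\begin{equation}
\theta_1+\theta_2\mbox{ on }A,\qquad\theta_1-\theta_2\mbox{ on }I-A,\qquad-\theta_1-\theta_2\mbox{ on }{\cal N}(A),\qquad-\theta_1+\theta_2\mbox{ elsewhere}
\label{eq:signs}
\end{equation}
By Proposition~\ref{prop:graphs}(b) the result does not depend on how ties are broken.
So $\Pi_z$ is continuous, piecewise linear and 1-Lipschitz on the convex set of symmetric functions $Z$ with $Z\ge Z^*$.
We prove its other properties in Appendix B.
\begin{proposition}\label{prop:chart}
(a) If $q\in T$, $H(q)\subseteq H(z)$ and $Z(r,r')=q(r)+q(r')$ for all $r,r'$, then~\eqref{eq:chart} gives $q$.\\
(b) If $s\sim t$, then $0\le\delta_{st}(\Pi_z)\le6D_{st}$.\\
(c) For a trajectory with $(s,t)$-error $\varepsilon$ there is a function $\bar\sigma\ge0$ with $\int\bar\sigma=O(\varepsilon)$ such that
the following holds in every chart with $s\sim t$:
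$$\omega_s(\dot\Pi_z)\le4\bar\sigma\;,\qquad\dot\theta_1\ge-\bar\sigma\mbox{ if }s\in I\;,\qquad\dot\theta_1\le\bar\sigma\mbox{ if }s\notin I$$
\end{proposition}

\subsection{Gluing}\label{sec:glue}
Choose constants $\rho_0\gg\rho_1\gg\rho\gg\eta>0$, each small enough in terms of $\mu$ and the preceding ones.
We cover $T$ by relatively open sets $U_F$, one for each face $F$:
\begin{itemize}
\item for a vertex, $U_F$ consists of the points at distance less than $\rho_0$ from it;
\item for a 1-face, of the points at distance less than $\rho_1$ from $F$ and more than $\rho_0/2$ from all vertices;
\item for a 2-face, of the points of $F$ at distance more than $\rho_1/2$ from all 1-faces.
\end{itemize}
Two of these sets meet only if one face contains the other. Moreover,
\begin{equation}
q\in U_F,\quad st\notin H(F)\qquad\Longrightarrow\qquad\delta_{st}(q)\ge\rho
\label{eq:margin}
\end{equation}
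Neighboring charts need not agree. However, their difference is either small or points along the flow (Appendix C):
\begin{proposition}\label{prop:glue}
Let $q(Y)\in U_F$, let $z,z'$ be vertices of $F$, and put $d=\Pi_z-\Pi_{z'}$.\\
(a) If $F$ is a 2-face, then $d=0$.\\
(b) Let $F$ be a 1-face, $st\in H(F)$, and $I$ the first anticlique at $z$. Then one of the following holds:
(i) $\|d\|\le2D_{st}$; (ii) $s\in I$ and $d(s)=\|d\|$; (iii) $s\notin I$ and $d(s)=-\|d\|$.
\end{proposition}

We can now define $\Pi(Y)$. Let $q(Y)\in U_F$. If $F$ is a vertex or a 2-face, take $\Pi=\Pi_z$ for any vertex $z$ of $F$.
For a 1-face, fix an order $z,z'$ of its ends and take
$$\Pi=(1-\chi)\,\Pi_z+\chi\,\Pi_{z'}\;,\qquad\chi=\min\{1,\max\{0,\,3\theta_1/\bar\theta-1\}\}$$
Here $\theta_1$ refers to the chart at $z$, and $\bar\theta>0$ is its value for the function $Z(r,r')=z'(r)+z'(r')$.
We have $\chi=0$ on $U_z$ and $\chi=1$ on $U_{z'}$. Together with Proposition~\ref{prop:glue}(a), this shows that the definitions agree on overlaps.
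Hence $\Pi$ is Lipschitz on the polytope of tables. To evaluate it, a suitable $F$ can be found from the vector $Z(r,r)/2$, which is within $\eta$ of $q(Y)$.

\begin{proposition}\label{prop:global}
(a) $0\le\delta_{st}(\Pi)=O(D_{st})$ for all $s,t$. \ (b) A trajectory with $(s,t)$-error $\varepsilon$ has $\int\omega_s(\dot\Pi)=O(\varepsilon)$.
\end{proposition}
\begin{proof}
(a) Let $q=q(Y)\in U_F$. For $st\in H(F)$ use Proposition~\ref{prop:chart}(b). Otherwise $\delta_{st}(q)\ge\rho$, and so $D_{st}\ge\rho-\eta$ by Proposition~\ref{prop:tight}(a).
By~\eqref{eq:margin} and Proposition~\ref{prop:chart}(a), each chart in use is within $\eta$ of $q$. Both inequalities follow.

(b) If $\varepsilon\ge\rho/4$, use~\eqref{eq:basic} and the Lipschitz property. Otherwise $D_{st}<\rho-\eta$ at all times, so $st\in H(F)$ whenever $q(Y)\in U_F$.
If $F$ is a vertex or a 2-face then $\omega_s(\dot\Pi)\le4\bar\sigma$. If $F$ is a 1-face then
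$$\omega_s(\dot\Pi)\le4\bar\sigma+\omega_s(-\dot\chi\,d)$$
In case (i) of Proposition~\ref{prop:glue} the last term is $O(\varepsilon\|\dot Y\|)$.
In case (ii) we have $\omega_s(-d)=0$ and $\dot\chi\ge-O(\bar\sigma)$, while in case (iii) we have $\omega_s(d)=0$ and $\dot\chi\le O(\bar\sigma)$.
In these two cases the last term is $O(\bar\sigma)$. It remains to integrate, using~\eqref{eq:basic}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rounding}]
By Proposition~\ref{prop:global}(a) and~\eqref{eq:node}, $p$ is a labeling and the second sum in~\eqref{eq:gap} is $O(\sigma\cdot\varphi)$.
Decompose each commodity $s$ into cycles and paths. By~\eqref{eq:edge} each of them gives a trajectory, and by sublinearity
its contribution to the first sum is at most $\int\omega_s(\dot\Pi)$ per unit of flow.

On a cycle, integrating~\eqref{eq:traj} for $(s,-\alpha)$ gives $\int\sigma_\alpha\le4\int\sigma_s$. Its contribution is therefore $O(\int\sigma_s)$.
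A path starts at a variable $g_{v,st}$ or at terminal $s$; in the latter case put $t=s$.
Its contribution is $O(\varepsilon)$, where $\varepsilon$ is its $(s,t)$-error. By~\eqref{eq:node} these errors, weighted by flow, add up to $O(\sigma\cdot\varphi)$.

For the third sum, consider a path that ends at variable $h_{v,s}$. By~\eqref{eq:node}, \eqref{eq:additive} and~\eqref{eq:basic},
$$B/2-\sigma_{v,s}\le D_{ss}(Y_v)/4\le Y_v(s,t)\le B/4+2\varepsilon$$
Hence $B-p_v(s)\le B\le4\sigma_{v,s}+8\varepsilon$, and this sum is $O(\sigma\cdot\varphi)$ as well.
\end{proof}

\section{Recovering solutions}\label{sec:output}
Part (b) of Theorem~\ref{th:main} follows from Proposition~\ref{prop:scaling} and the decomposition in section~\ref{sec:formulation}.
We turn to the other two parts.

\myparagraph{Minimum 0-extensions}
Run the algorithm until $M\Delta\le1/2$. The potentials in Proposition~\ref{prop:potentials} come from a shortest path problem with negative lengths,
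which is solved deterministically in time $m^{1+o(1)}$~\cite{det}. Applying $\Pi$ and retracting onto $T$, we obtain a labeling $p:V\to T$ of cost at most $\OPT+1/2$.

The rest is standard threshold rounding~\cite{K98a,Hirai16}. Identify terminal $s$ with the point $\mu(s,\cdot)\in T$, and orient $\Gamma$ as in the definition of a frame.
By Karzanov's description~\cite{K98a}, $T$ is a complex formed by the edges of $\Gamma$ and by one triangle for each directed path $r\to s\to t$ that lies on a 4-cycle.
If its points are written as $(1-y_1)r+(y_1-y_2)s+y_2t$, then distances in such a triangle are $\ell_1$ distances between the vectors $(y_1,y_2)$.

Pick $y\in(0,1)$ uniformly. Send a point to $r$ if $y\ge y_1$, to $s$ if $y_1>y\ge y_2$, and to $t$ otherwise; treat edges in the same way.
The rule is consistent on common sides and does not increase expected distances inside a triangle. Since $T$ is geodesic, the same holds for any two points.
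Sorting the breakpoints, we find a threshold that gives a 0-extension of cost at most $\OPT+1/2$.
Every 0-extension has an integer cost of at least $\OPT$, so this one is optimal.

\myparagraph{Arbitrary weights}
Let $\mu$ be any weight with $\dim T\le2$. Hirai~\cite{Hirai09} proved that there is a labeling $p:V\to T$ of cost $\OPT$
in which all distances are multiples of $1/4$. The semimetric $\mu'(s,t)=\|p_s-p_t\|$ then satisfies $\mu\le\mu'\le\max\mu$, and by weak duality it has the same optimum as $\mu$.

The tight span $T'$ of $\mu'$ has dimension at most two. To see this, map $x\in T'$ to the point $r\mapsto\min_s[x(s)+p_s(r)]$ of $P$ and retract onto $T$.
This map does not increase distances and sends each terminal $s$ to $p_s$. A map of a tight span that does not increase distances and preserves
those between terminals is an isometric embedding~\cite{Dress84}.

Hence $\OPT$ is the smallest optimum over all $\frac14$-integral semimetrics between $\mu$ and $\max\mu$ whose tight span has dimension at most two.
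This is a fixed finite list. For each member we merge terminals at distance zero, scale by 4, and apply Proposition~\ref{prop:scaling}.
Since $4\,\OPT$ is an integer, an error below $1/8$ determines it.

\section{Conclusions and future work}
The dimension of the tight span was known to separate bounded from unbounded fractionality of multiflows.
We showed that it also separates problems whose value can be found in almost-linear time from problems as hard as sparse linear programming.

Three questions remain. First, we did not construct the flow for non-metric weights; this would follow from charts that handle arbitrary loops in tight graphs.
Second, our constants depend on the geometry of $T$, and we do not know whether the dependence on $\mu$ can be made polynomial.
Third, 0-extension is polynomial on all orientable modular graphs~\cite{Hirai16}, a class larger than frames.
Multiflow duality fails there, so an almost-linear algorithm would need a different relaxation.

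\section*{Appendix A: Proof of proposition~\ref{prop:graphs}}
If $s$ has a loop then $z(s)=0$, and minimality gives $z=\mu(s,\cdot)$. So a looped terminal is adjacent to all terminals.

\myparagraph{Proof of part (a)}
Let $r\not\sim r'$. If the set $S-{\cal N}(r)-{\cal N}(r')$ is stable, then it is an anticlique spanned by $(r,r')$.
Otherwise it contains an edge $st$, which is not a loop. Suppose that $r,r'$ are not twins, say $u'\sim r'$ and $u'\not\sim r$. Pick any $u\sim r$.

Choose $(x(r),x(r'),x(s))$ near $(3,2,1)$. For any other terminal let $-x$ be the largest of these three values among its neighbors, or $4$ if it has no such neighbor.
The set $\{r,r',s\}$ is stable, so $x$ has a non-positive sum on each edge of $H(z)$. Thus $z-\epsilon x\in P$ for small $\epsilon$.
The edges $ru$, $r'u'$, $st$ are tight at this point, so retracting it onto $T$ does not change coordinates $r,r',s$. This gives $\dim T\ge3$, a contradiction.

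An anticlique is spanned by any two of its members that are not twins. If all its members are twins, any pair spans it.

\myparagraph{Proof of part (b)}
A spanning pair lies in only one anticlique. So no pair in an axis $A$ is spanning, and by (a) its members are twins.
Twins lie in the same anticliques, so $A$ is a full class. The claim about $A\times(I-A)$ now follows from (a).

Suppose that anticliques $I,J,J'$ meet pairwise, with $I\cap J\ne I\cap J'$. Terminals $r\in I\cap J$ and $r'\in I\cap J'$ span $I$.
A terminal of $J\cap J'$ is adjacent to neither, so it lies in $I$. It is then in two different twin classes, which is impossible.

\myparagraph{Proof of part (c)}
Let $x=z-q$. It has a non-positive sum on each edge of $H(z)$, and each terminal lies on an edge with sum zero.
The vector $\lambda e_I+\nu e_A$ also has non-positive sums, so it is enough to show $x\le\lambda e_I+\nu e_A$.
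This is clear if $x\le0$. Otherwise let $I$ be an anticlique containing the stable set $\{x>0\}$, and let $a$ maximize $x$.

If $a$ lies in no axis, then all terminals outside $I$ are adjacent to $a$, and $x\le x(a)e_I$.
If $a$ lies in an axis $A$, let $\lambda=\max\{0,\max_{I-A}x\}$ and $\nu=x(a)-\lambda$. The inequality is clear on $I$ and on ${\cal N}(A)$.
Any other terminal has $x\le0$ and by (b) is adjacent to all of $I-A$, so it has $x\le-\lambda$.

\section*{Appendix B: Proof of proposition~\ref{prop:chart}}
\myparagraph{Proof of part (a)}
Write $z-q=\lambda e_I+\nu e_A$. By Proposition~\ref{prop:graphs}, $I$ has height $\lambda+\nu/2$, and each other anticlique containing $A$ has height $\nu/2$.
A pair spanning any remaining anticlique avoids $A$ and has a member outside $I$, so it has $X\le\lambda-\lambda=0$. Substitute these values in~\eqref{eq:chart}.

\myparagraph{Proof of part (b)}
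We have
$$\delta_{st}(\Pi_z)=-(\theta_1-\theta_2)\,[e_I(s)+e_I(t)]-2\theta_2\,[e_A(s)+e_A(t)]$$
and both brackets lie in $[-2,0]$. We use the following observation. Let $I'$ have positive height and contain neither $s$ nor $t$.
Name its witness $(r,r')$ so that $r\sim t$. Then $2\theta_{I'}\le X(s,r')+2D_{st}$ by~\eqref{eq:X2}.
If $X(s,r')>0$, then $s,r'$ are neither adjacent nor twins, so they span an anticlique. Hence
\begin{equation}
\theta_{I'}\le D_{st}+\max\,(\{0\}\cup\{\theta_{J'}\:|\:s\in J'\})
\label{eq:obs}
\end{equation}
The first bracket is non-zero only if $s,t\notin I$, and then~\eqref{eq:obs} gives $\theta_1-\theta_2\le D_{st}$.
If $\theta_2>0$ and the second bracket is non-zero, we may assume $s\in{\cal N}(A)$ and $t\notin A$.
All anticliques of positive height contain $A$, so none contains $s$. One of $I,J$ also misses $t$, and~\eqref{eq:obs} gives $\theta_2\le D_{st}$.

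\myparagraph{Proof of part (c)}
We first define $\bar\sigma$. Let $K_N=2^{N+3}$ and $K_{j-1}=2^{j+1}K_j$. At each time consider the graph on signed terminals
that joins $r$ to $-r'$ whenever $D_{rr'}\le K_j\varepsilon$. Let $\calC_j$ be the component of $s$. It contains $-t$ by~\eqref{eq:basic}, and $\calC_N\subseteq\dots\subseteq\calC_0$.
We put $\bar\sigma=\max\{\sigma_\alpha\:|\:\alpha\in\calC_0\}$.

Suppose that $\alpha\in\calC_0$. Sum~\eqref{eq:table} with $\beta=-\alpha$ along a simple path from $s$ to $\alpha$.
Since $Y(\alpha,-\alpha)=0$, we find that $y=Y(s,-\alpha)$ is within $O(\varepsilon)$ of an integer of absolute value $O(1)$.
So $y$ lies in a fixed set $W$ of measure $O(\varepsilon)$. By~\eqref{eq:traj} we have $\sigma_\alpha\le4\sigma_s-2\dot y$.
The integral of $\dot y$ over the times when $y\in W$ is at most the measure of $W$ in absolute value. This proves $\int\bar\sigma=O(\varepsilon)$.

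Next, we claim that
\begin{equation}
r\in\calC_j\ \Longrightarrow\ \dot Z_j(r,\cdot)\le2\bar\sigma\;,\qquad -r\in\calC_j\ \Longrightarrow\ \dot Z_j(r,\cdot)\ge-2\bar\sigma
\label{eq:monotone}
\end{equation}
For $j=0$ this follows from~\eqref{eq:traj} and oddness. Let $j>0$ and $r\in\calC_j$. Then $D_{rr'}\le K_j\varepsilon$ for some $r'$.
If $(u,u')$ attains the maximum in $Z_{j-1}^*(r,r'')$, then $Z_{j-1}(u,u')-\mu(u,r)\le Z_{j-1}(r',u')-\mu(r',r)$.
Proposition~\ref{prop:tight}(b) gives $D_{ur}\le2^{j+1}D_{rr'}$, so $-u\in\calC_{j-1}$.
By induction, both $Z_{j-1}(r,r'')$ and $Z_{j-1}^*(r,r'')$ have derivative at most $2\bar\sigma$. The second implication is symmetric.

Now fix a time interval on which $I$, $J$ and their witnesses do not change. A height that vanishes on the interval can be ignored.
Say that an anticlique {\em rises} if its witness has a member $r\in\calC_N$, and {\em falls} if it has a member $r$ with $-r\in\calC_N$.
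By~\eqref{eq:monotone}, the derivative of its height is at least $-\bar\sigma$ in the first case and at most $\bar\sigma$ in the second.
Since $\|\dot\Pi_z\|\le|\dot\theta_1|+|\dot\theta_2|$, part (c) reduces to the following claim: each of $I,J$ rises if its height has sign $+$ at $s$ in~\eqref{eq:signs},
and falls if the sign is $-$. We derive this from two rules for $I'\in\{I,J\}$.
\begin{itemize}
\item[(R)] If $t\notin I'$ then $I'$ rises, unless $I'=J$, $s\in I-A$ and $t\notin{\cal N}(A)$.
\item[(F)] If $s\notin I'$ then $I'$ falls, unless $I'=J$, $t\in I-A$ and $s\notin{\cal N}(A)$.
\end{itemize}

To prove (R), name the witness $(r,r')$ of $I'$ so that $r\sim t$. If $X(r,r')\ge X(s,r')$, then~\eqref{eq:X2} gives $D_{rt}\le K_N\varepsilon$, so $r\in\calC_N$.
Otherwise $X(s,r')>X(r,r')>0$, and there are two possibilities.
\begin{itemize}
\item The pair $(s,r')$ is not spanning. Then $s,r'$ are twins, so $r'\sim t$ and $(s,r)$ spans $I'$. Hence $X(r',r)\ge X(s,r)$ and $r'\in\calC_N$.
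\item The pair $(s,r')$ spans an anticlique higher than $I'$. Then $I'=J$, $r'\in A$ and $s\in I-A$.
If $t\in{\cal N}(A)$, we repeat the argument with $r$ and $r'$ exchanged. This possibility cannot occur a second time, because $r\notin A$.
\end{itemize}
Rule (F) is obtained by exchanging $s$ and $t$.

The rules show at once that $I$ rises if $s\in I$ and falls otherwise. They also show that $J$ rises if $s\in A$, and falls if $s\in I-A$ or $s\in{\cal N}(A)$.
It remains to show that $J$ rises when $s\notin I\cup{\cal N}(A)$. This is (R) unless $t\in J$.

So let $t\in J$. Then $t\in J-A$, so $t\notin I\cup{\cal N}(A)$, and $J$ falls by (F).
The witness of $I$ has a member $r\notin A$. By Proposition~\ref{prop:graphs}(b), $r$ is adjacent to both $s$ and $t$.
Run the proofs of (R) and (F) for $I$ with this $r$. Neither of the two possibilities can occur, since $I$ is first and $s,t\notin I$.
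Hence both $r$ and $-r$ lie in $\calC_N$. The graph defining $\calC_N$ is invariant under negation, so $\calC_N=-\calC_N$.
As $J$ falls, it therefore also rises.

\section*{Appendix C: Proof of proposition~\ref{prop:glue}}
Unprimed symbols refer to the chart at $z$. By~\eqref{eq:margin}, the maximum in the last tightening step is attained on edges of $H(F)$. Thus
\begin{equation}
X(r,r')=\tfrac12X^\circ(r,r')-\tfrac12\max\,\{X^\circ(u,u')\:|\:ru,\,r'u'\in H(F)\}
\label{eq:last}
\end{equation}
If $\lambda,\nu>0$, then the edges of $H(z)$ on which $\lambda e_I+\nu e_A$ has sum zero form two complete bipartite graphs.
One joins $A$ to ${\cal N}(A)$, and the other joins $I-A$ to the remaining terminals.
By Proposition~\ref{prop:graphs}(c), the tight graph of a 2-face has this form, and a 1-face leaves $z$ in a direction $-e_I$ or $-e_A$.

\myparagraph{Proof of part (a)}
Let the components of $H(F)$ have classes $C_1,C_1'$ and $C_2,C_2'$. Twins lie in the same class.
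Call a pair {\em mixed} if it meets both components. By~\eqref{eq:last},
$$\max_{C_1\times C_2}X=-\max_{C_1'\times C_2'}X\;,\qquad\max_{C_1\times C_2'}X=-\max_{C_1'\times C_2}X$$
So the affine hull of $F$ contains a unique point $p$ such that $p(r)+p(r')-Z(r,r')$ has maximum zero on each of these four products.
This point does not depend on $z$, and we show that $\Pi_z=p$.

We have $\|p-q(Y)\|\le\eta$, so $p\in F$ and $\delta_{st}(p)\ge\rho/2$ for $st\notin H(F)$.
The vector $x=z-p$ is constant on each class; write $x_i$ for its value on $C_i$, so that it equals $-x_i$ on $C_i'$.
Also $|X(r,r')-x(r)-x(r')|\le3\eta$ for all pairs.

First, a witness $(r,r')$ of any anticlique $J'$ is mixed. Otherwise it lies in one class, say $C_1$, and $x_1>-2\eta$. We may assume $x_2\ge0$.
An edge of $H(z)$ between $C_1$ and $C_2$ would have $\delta(p)=-x_1-x_2<2\eta$, so there is none, and $C_2\subseteq J'$.
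Then $C_2'$ is disjoint from $J'$, so some edge joins $C_2'$ to $C_1$. This gives $x_2-x_1\ge\rho/2$.
Replacing $r'$ by a member of $C_2$ now produces a pair that spans $J'$ and has a larger value of $X$, a contradiction.
Consequently no height for $Z$ exceeds the corresponding height for $p(r)+p(r')$.

Now write $x=\lambda e_I+\nu e_A$, and rename the classes so that $x_1=\lambda+\nu$ and $x_2=\lambda$.
Some pair in $C_1\times C_2$ has $X=2\lambda+\nu>0$, and so spans an anticlique of height at least $\lambda+\nu/2$.
If $\nu>0$, some pair in $C_1\times C_2'$ likewise spans an anticlique of height at least $\nu/2$. The two anticliques differ, because $C_2$ is joined to $C_2'$.
So~\eqref{eq:chart} gives the same point for $Z$ as for $p(r)+p(r')$, namely $p$.

\myparagraph{Proof of part (b), case $z-z'=Le_I$}
By Proposition~\ref{prop:graphs}(c), the set $I'=S-I$ is an anticlique at $z'$. On pairs in $I\times I'$, adjacency and the value of $X$ are the same in both charts.

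Up to an error $2\rho_1+\eta$ we have $X(r,r')=\lambda(e_I(r)+e_I(r'))$ for some $\lambda\ge\rho_0/4$.
So $I$ is the first anticlique, and a witness of any other anticlique lies in $I\times I'$.
Conversely, a non-adjacent pair in $I\times I'$ spans an anticlique other than $I$.
The same holds at $z'$. Hence the two charts have the same $\theta_2$, and if it is positive they have a common witness $(r,r')\in I\times I'$ for it.

Rewrite~\eqref{eq:chart} as $\Pi_z=z-\theta_1e_I-\theta_2(2e_A-e_I)$. The vector $2e_A-e_I$ equals $1$ on $(I-{\cal N}(r'))\cup(I'-{\cal N}(r))$ and $-1$ elsewhere,
so it is the same in both charts. Therefore $d=(L-\theta_1-\theta_1')\,e_I$.
Each member of the witnesses of $I$ and $I'$ has a neighbor in the other witness, so the two are joined by a perfect matching.
Then~\eqref{eq:X1} gives $\theta_1+\theta_1'\le L$, and (ii) or (iii) holds.

\myparagraph{Proof of part (b), case $z-z'=Le_A$}
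By Proposition~\ref{prop:graphs}(c), the set $A'={\cal N}(A)$ is an axis at $z'$ with neighborhood $A$.
The graphs $H(z)$ and $H(z')$ agree on the remaining terminals. By Proposition~\ref{prop:graphs}(b) they are complete multipartite there,
with parts $W_1,W_2,\ldots$ such that the sets $A\cup W_i$ are the anticliques containing $A$.
The graph $H(F)$ consists of this multipartite graph and $A\times A'$. Put
$$y_i=\tfrac12\max_{A\times W_i}X\;,\qquad\bar y_i=-\tfrac12\max_{A'\times W_i}X$$
By~\eqref{eq:X1} we have $y_i\le\bar y_j$ for $i\ne j$.

Up to an error $2\rho_1+\eta$ we have $X(r,r')=\nu(e_A(r)+e_A(r'))$ for some $\nu\ge\rho_0/4$.
So $A\cup W_i$ has height $y_i>0$, and all other heights vanish. In the same way, the positive heights at $z'$ are $L/2-\bar y_i$.
Let $y_{(1)}\ge y_{(2)}$ be the two largest $y_i$, and $\bar y_{(1)}\le\bar y_{(2)}$ the two smallest $\bar y_i$.
For $a\in A$ and $r\in W_i$, formula~\eqref{eq:signs} gives
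\begin{align*}
\tfrac12[d(a)+d(r)]&=\min_{j\ne i}\bar y_j-\max\{y_i,y_{(2)}\}\ge0\\
\tfrac12[d(a)-d(r)]&=\min\{\bar y_i,\bar y_{(2)}\}-\max_{j\ne i}y_j\ge0
\end{align*}
and $d=-d(a)$ on $A'$. Hence $\|d\|=d(a)=\bar y_{(1)}+\bar y_{(2)}-y_{(1)}-y_{(2)}$. This gives (ii) if $s\in A$ and (iii) if $s\in A'$.

Otherwise we may assume $s\in W_1$ and $t\in W_2$. Define $y_i^\circ,\bar y_i^\circ$ from $X^\circ$. By~\eqref{eq:last} and~\eqref{eq:X2},
$$2y_1=y_1^\circ+\min_{j\ne1}\bar y_j^\circ\ge y_1^\circ+\bar y_2^\circ-D_{st}\;,\qquad
2\bar y_2=\bar y_2^\circ+\max_{i\ne2}y_i^\circ\le\bar y_2^\circ+y_1^\circ+D_{st}$$
So $\bar y_2-y_1\le D_{st}$, and symmetrically $\bar y_1-y_2\le D_{st}$. Therefore $\|d\|\le\bar y_1+\bar y_2-y_1-y_2\le2D_{st}$, which is (i).

\section*{Appendix D: Proof of proposition~\ref{prop:hard}}
We may assume that $A$ has no zero row or column, and that $0\le b_j\le n_j$, where $n_j$ is the number of ones in row $j$.

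\myparagraph{A filling problem}
We build a bipartite graph in which each node has a non-negative triple whose sum is its degree.
A {\em filling} gives each edge a non-negative triple with sum 1, so that the edges at a node add up to the triple of that node.
A {\em wire of type $ii'$} is a path with three edges whose inner nodes have 1 in positions $i,i'$ and 0 in the third position.
In a filling its two end edges are equal and are supported on $\{i,i'\}$.

For a column with $l$ ones, take a ring of $2l$ nodes with triple $(1,1,1)$, joined by wires of types 23 and 31 alternately.
Attach a wire of type 12 to each of these nodes. In a filling, the ends of these three kinds of wires carry
$(0,x,1-x)$, $(1-x,0,x)$ and $(x,1-x,0)$ for a common $x\in[0,1]$, and every such $x$ is possible.
For row $j$ take two nodes with triple $(b_j,n_j-b_j,0)$. For each one in that row, the first node receives the 12-wire of an odd node of the ring, and the second that of an even node.

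The graph is bipartite, and its fillings correspond to the solutions of $Ax=b$, $0\le x\le1$. The triples on its two sides have the same sum $(Q_1,Q_2,Q_3)$.

\myparagraph{The network}
Let $p$ be a relative interior point of a face of $T$ of dimension at least three. Then $H(p)$ has at least three bipartite components.
Choose edges $s_1t_1$, $s_2t_2$, $s_3t_3$ from different ones. Give the edges of our bipartite graph unit capacity.
Join $s_i$ to each left node and $t_i$ to each right node, with capacity equal to entry $i$ of the node's triple. Other terminals are isolated.
Let $R=\sum_i\mu(s_i,t_i)Q_i$. A filling gives a multiflow of weight $R$.

Conversely, the weight of any multiflow equals
$$\sum_rp(r)\sum_{t}|F_{rt}|-\sum_{\{r,t\}}\delta_{rt}(p)\,|F_{rt}|\ \le\ R$$
On our six terminals $p$ is positive, and $\delta_{rt}(p)>0$ except for the three chosen pairs. So weight at least $R-\epsilon$ forces $|F_{s_it_i}|\ge Q_i-O(\epsilon)$.

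The total capacity is $3(Q_1+Q_2+Q_3)$, and each $s_i$-$t_i$ path has at least three edges.
Hence all but $O(\epsilon)$ of the capacity is used by $s_i$-$t_i$ paths with exactly three edges.
The loads of the three commodities therefore satisfy each equation of a filling up to $O(\epsilon)$.
Read each $x$ from the load of the first commodity at the end of one of its 12-wires.
The errors add up to $O(n\epsilon)$ around a ring, and to $O(n^2\epsilon)$ in a row.

\end{document}
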